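\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}

\def\leq{\leqslant} \def\geq{\geqslant}
\def\al{\alpha} \def\ga{\gamma} \def\om{\omega} \def\eps{\varepsilon}
\def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\F{\mathbb F}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\baselineskip=17pt

\title[Galois groups of self-inversive polynomials]{Galois groups and independence of zeros of self-inversive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sufficient condition for the Galois group of a reciprocal integer polynomial to have index at most $4$ in the hyperoctahedral group. We apply it to the polynomials $z^nh(z)\pm h^*(z)$, which occur in the unimodularity criterion of Lal\'in and Smyth and in Salem's construction. The condition holds for every nontrivial factor when $n$ is large and avoids finitely many explicit residue classes. The nontrivial zeros then satisfy no multiplicative relations beyond $\al\cdot\al^{-1}=1$. In particular we find, up to index $4$, the Galois group of the Salem number of the Coxeter diagram $E_n$ for all large $n$.
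\end{abstract}

\subjclass[2020]{Primary 11R32; Secondary 11R06, 11R09, 26C10}
\keywords{self-inversive polynomials, unit circle, Galois groups, Salem numbers}

\maketitle

\section{Introduction}

For a real polynomial $h$ of degree $e$, write $h^*(z)=z^eh(1/z)$. We call $h$ {\it self-inversive} if $h^*=\pm h$, and {\it reciprocal} if $h^*=h$. Extending a theorem of Cohn, Lal\'in and Smyth \cite{LS} (see also Chen \cite{Ch}) showed that the self-inversive polynomial
\begin{equation}\label{E-P}
P_n(z)=z^nh(z)+\eps h^*(z),\qquad \eps=\pm1,
\end{equation}
has all its zeros on the unit circle whenever those of $h$ lie in the closed unit disk. If instead $h$ is the minimal polynomial of a Pisot number, then \eqref{E-P} is Salem's construction \cite{Sa} of Salem numbers.

The location of the zeros is now understood for many parametrized families; see \cite{LS,JMOS,Pa}. Here we ask which algebraic relations hold among them. The zeros of an irreducible reciprocal polynomial of degree $2m$ fall into $m$ pairs $\{\al,\al^{-1}\}$, so its Galois group lies in the hyperoctahedral group $B_m=\F_2^m\rtimes\mathfrak S_m$. The commutator subgroup of $B_m$ is
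\[ B_m'=V_m\rtimes\mathfrak A_m, \]
where $V_m\subset\F_2^m$ consists of the vectors of even weight. For $m\geq5$ it is perfect and has index $4$. In Theorem \ref{T-2} we prove that, for $h\in\Z[z]$ and large $n$ subject to a congruence condition, the nontrivial factors of $P_n$ have Galois groups containing these groups, independently of one another.

For reciprocal polynomials of fixed degree with large random coefficients, the group is almost always $B_m$, by Davis, Duke and Sun \cite{DDS}. In \eqref{E-P}, by contrast, the coefficients stay fixed while the degree grows. Schinzel's work on lacunary polynomials \cite{Sc} deals with their nonreciprocal factors. For Salem numbers, Christopoulos and McKee \cite{CM} describe the Galois group in terms of its image in $\mathfrak S_m$, which is the part that we need to find. For the diagrams $E_n$, the cyclotomic factors were determined by Gross, Hironaka and McMullen \cite{GHM}. We know of no earlier determination of the Galois groups along these families.

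Our proof combines two known ideas. One is to generate the Galois group by inertia elements that move few zeros, as Osada \cite{Os} did for $z^n-z-1$. The other, due to Amoroso and David \cite{AD}, is that independent numbers of small height must generate a large field. The passage from a large Galois group to independence of zeros is familiar from Kowalski's work on zeta functions of curves \cite{Ko}.

The answer we obtain is not complete. In general we do not decide between $\mathfrak A_m$ and $\mathfrak S_m$, we do not prove that there is only one nontrivial factor, and we do not treat the excluded residue classes. Nor does the method reach the Ramanujan polynomials considered in \cite{LS}.

Section \ref{S-2} contains the general criterion, Theorem \ref{T-1}. In Section \ref{S-3} we apply it to \eqref{E-P} and draw consequences for unimodular zeros and for Salem numbers. Section \ref{S-4} treats families with two exponents.

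\section{Results}\label{S-2}

Let $F\in\Z[z]$ be primitive, of degree $d$. For each prime $p$ the binary form $y^dF(x/y)$ has $d$ zeros in $\mathbb P^1(\overline\F_p)$, counted with multiplicity. Let $\rho_p(F)$ be the sum of the multiplicities of its multiple zeros, and put
\[ \rho(F)=\max_p\rho_p(F). \]
Clearly $\rho(S)\leq\rho(F)$ when $S$ divides $F$. We write $M(F)$ for the Mahler measure, $\Gal(F)$ for the Galois group over $\Q$, and $\hgt$ for the absolute logarithmic Weil height. Our criterion is as follows.

\begin{thm}\label{T-1}
There is an absolute constant $d_0$ with the following property. Let $S\in\Z[z]$ be irreducible, reciprocal and not cyclotomic, of degree $d=2m\geq d_0$. If
\[ \rho(S)+\log M(S)\leq d^{1/4}, \]
then $\Gal(S)$ contains $B_m'$.
\end{thm}

We shall quote two results.

\smallskip
(H) {\it There are absolute constants $c,\kappa>0$ such that, for $k\in\{1,2\}$, any multiplicatively independent algebraic numbers $\al_1,\dots,\al_k$ generating a field of degree at most $D$ satisfy}
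\[ \hgt(\al_1)\cdots\hgt(\al_k)\geq\frac{c}{D(\log 3D)^\kappa}. \]
This is due to Dobrowolski \cite{Do} for $k=1$, and to Amoroso and David \cite[Th\'eor\`eme 1.6]{AD} for $k=2$.

\smallskip
(G) {\it There is an absolute constant $c'>0$ such that, in a primitive group of degree $m$ not containing $\mathfrak A_m$, every element other than the identity moves at least $c'\sqrt m$ points.} This combines theorems of Babai and Bochert; see \cite[Theorems 5.3A and 5.4A]{DM}.

\smallskip
We also need the following.

\begin{lem}\label{L-1}
Let $F\in\Z[z]$ be primitive, with $F(0)\neq0$.
\begin{itemize}
\item[(i)] $\Gal(F)$ is generated by elements that each move at most $\rho(F)$ zeros of $F$.
\item[(ii)] Let $\al,\al'$ be zeros of $F$, both of degree greater than $2\rho(F)$. If $u,v\in\Z$ and $\zeta=\al^u\al'^{\,v}$ is a root of unity, then $\zeta=\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak p$ be a prime of the splitting field above $p$. By Gauss's lemma, the zeros of $F$ reduce modulo $\mathfrak p$ to the zeros in $\mathbb P^1(\overline\F_p)$ of the reduced form, with the correct multiplicities. An element of the inertia group of $\mathfrak p$ does not alter reductions, so it fixes every zero whose reduction is simple. It therefore moves at most $\rho_p(F)$ zeros. The field fixed by all the inertia groups is unramified at every prime, and so is $\Q$ by Minkowski's theorem. This proves (i).

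For (ii), let $\sigma$ be one of these generators. As $g$ runs over $\Gal(F)$, each of $g\al$ and $g\al'$ is uniformly distributed over a set of more than $2\rho(F)$ zeros. Hence there is a $g$ for which $\sigma$ fixes both. Then $\sigma$ fixes $g\zeta$, and so also $\zeta$, which is a power of $g\zeta$. Thus $\zeta\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Put $G=\Gal(S)$, and let $\Omega$ be the set of the $m$ pairs $\{\al,\al^{-1}\}$. By a {\it generator} we mean one given by Lemma \ref{L-1}(i). All the zeros of $S$ have the same height, and $0<\hgt(\al)\leq d^{-3/4}$.

We first show that zeros $\al,\al'$ in different pairs are multiplicatively independent. A nontrivial relation $\al^u=\al'^{\,v}$ forces $|u|=|v|$, on comparing heights. Then $\al'$ is $\al^{\pm1}$ times a root of unity, and Lemma \ref{L-1}(ii) gives $\al'=-\al^{\pm1}$. So $-\al$ is a zero of $S$, and $S$ is a polynomial in $z^2$. Its reduction modulo $2$ is then a square, so that $\rho(S)=d$, contrary to hypothesis.

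Next, $G$ is primitive on $\Omega$. For suppose that there is a system of blocks, each consisting of $b$ pairs, with $2\leq b<m$. Some generator sends a block to a different one, and so $2b\leq\rho(S)$. Take $\al,\al'$ in different pairs of one block. The stabilizer of $\al$ preserves that block, whence
\[ [\Q(\al,\al'):\Q]\leq 2bd\leq d^{5/4},\qquad \hgt(\al)\hgt(\al')\leq d^{-3/2}. \]
For large $d$ this contradicts (H). Now some generator acts nontrivially on $\Omega$, and it moves at most $d^{1/4}$ pairs. By (G), the image of $G$ in $\mathfrak S_m$ contains $\mathfrak A_m$.

Let $V=G\cap\F_2^m$ be the kernel of the action on $\Omega$. We claim that $V$ contains a nonconstant vector. Suppose not. Then the only element of $V$ that fixes a zero is the identity. For a set $\Sigma$ of one or two pairs, let $K_\Sigma$ be the last term of the derived series of the subgroup of $G$ that preserves each pair in $\Sigma$. Being perfect, $K_\Sigma$ fixes the individual zeros in these pairs. It therefore meets $V$ trivially, and maps isomorphically onto the alternating group on $\Omega\setminus\Sigma$.

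It follows that the stabilizer in $K_\om$ of a pair $\om'\neq\om$ is $K_{\om,\om'}$, which fixes both zeros in $\om'$. So $K_\om$ has two orbits on the zeros outside $\om$, and each contains exactly one zero from every pair other than $\om$. Write $\al\sim\al'$ if $\al$ and $\al'$ lie in the same $K_\om$-orbit, where $\om$ is a pair containing neither. This does not depend on $\om$. Indeed, if $\om'$ is another choice, then the orbit $K_{\om,\om'}\al$ meets every pair other than $\om,\om'$, and it lies in both $K_\om\al$ and $K_{\om'}\al$. Since $\om$ can be chosen to avoid any three zeros, $\sim$ is an equivalence relation. It is $G$-invariant, and has two classes of size $m$. A generator moves too few zeros to interchange the classes. Hence $G$ is intransitive, which is absurd. The claim follows.

Choose $v\in V$ and three coordinates on which $v$ is not constant, and let $\tau$ be a $3$-cycle on them. The subspace $V$ is stable under $\mathfrak A_m$, so it contains $v+\tau v$, which has weight $2$. Hence it contains all vectors of weight $2$, and so contains $V_m$. Finally, $G/V_m$ is a subgroup of $B_m/V_m\cong\F_2\times\mathfrak S_m$ whose projection contains $\mathfrak A_m$. Its commutator subgroup is therefore $\{0\}\times\mathfrak A_m$, and $G\supseteq B_m'$.
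\end{proof}

\section{Application to the polynomials $z^nh\pm h^*$}\label{S-3}

Let $h\in\Z[z]$ have degree $e\geq1$, with $h(0)\neq0$, and let $L$ be the sum of the absolute values of its coefficients. Define $P_n$ by \eqref{E-P}, and put
\[ \Delta_n=nhh^*+z\bigl(h'h^*-h(h^*)'\bigr). \]
We call $n$ {\it admissible} if the coefficients of $\Delta_n$ have no common prime factor. An irreducible factor of $P_n$ is {\it trivial} if it is cyclotomic or divides $h$. The zeros of the other factors are the {\it nontrivial zeros}.

\begin{thm}\label{T-2}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$ be admissible, and suppose that $e+\log L\leq n^{1/6}$. Then the nontrivial irreducible factors $S_1,\dots,S_r$ of $P_n$ are simple and reciprocal, of degrees $2m_i\geq n^{4/5}$, and
\[ \Gal(S_1\cdots S_r)\supseteq B_{m_1}'\times\dots\times B_{m_r}'. \]
\end{thm}

Put $f=-\eps h^*/h$, so that $P_n=h\cdot(z^n-f)$. This rational function is finite and nonzero at $0$ and $\infty$, satisfies $f(1/z)=1/f(z)$, and has modulus $1$ on the unit circle. If some $n>1$ is admissible then $f$ is not constant, since otherwise $\Delta_n=nhh^*$. We need the following bounds.

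\begin{lem}\label{L-2}
Let $n>e$.
\begin{itemize}
\item[(i)] If $n$ is admissible, then $P_n$ is primitive and $\rho(P_n)\leq5e$.
\item[(ii)] At most $2e$ zeros of $P_n$ lie off the unit circle.
\item[(iii)] Every nontrivial zero $\al$ satisfies $\hgt(\al)\leq(\log L)/(n-e)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Delta_n$ is primitive then so is $h$, and hence so is $P_n$. Direct calculation gives
\begin{equation}\label{E-Delta}
zhP_n'-(nh+zh')P_n=-\eps\Delta_n.
\end{equation}
Modulo any prime, therefore, a finite zero of $P_n$ of multiplicity $\mu\geq2$ is a zero of $\Delta_n$ of multiplicity at least $\mu-1\geq\mu/2$. The reduction of $\Delta_n$ is nonzero, of degree at most $2e$, so these $\mu$ have sum at most $4e$. The reduction of $P_n$ has degree at least $n$, so the zero at infinity has multiplicity at most $e$. This proves (i).

Along the unit circle $f$ has winding number at most $e$ in absolute value. So $z^n/f(z)$ winds at least $n-e$ times, and takes the value $1$ at no fewer than $n-e$ points. As $P_n$ has degree $n+e$, we obtain (ii).

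For (iii), the equation $\al^n=f(\al)$ gives $n\hgt(\al)\leq e\hgt(\al)+\log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Throughout, $n$ is large. A nontrivial zero $\al$ is not a root of unity, has degree at most $2n$, and satisfies
\begin{equation}\label{E-ht}
\hgt(\al)\leq2n^{-5/6}.
\end{equation}
By (H) with $k=1$, its degree is at least $n^{4/5}$. Lemma \ref{L-2}(i) then shows that each $S_i$ is a simple factor. By Lemma \ref{L-2}(ii) it has a zero on the unit circle, and so it is reciprocal of even degree. As $M(S_i)\leq M(P_n)\leq2L$, we have
\[ \rho(S_i)+\log M(S_i)\leq5e+\log2L\leq n^{1/5}\leq(2m_i)^{1/4}. \]
Hence $\Gal(S_i)\supseteq B_{m_i}'$, by Theorem \ref{T-1}.

Now consider two factors, say $S_1$ and $S_2$. Put $G=\Gal(S_1S_2)$ and $H=G\cap(B_{m_1}'\times B_{m_2}')$. Then $H$ has index at most $16$ in $G$. It contains the commutator subgroup of $G$, so it projects onto each $B_{m_i}'$.

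Suppose that $H$ is not the whole product. By Goursat's lemma there are surjections $\phi_i$ from $B_{m_i}'$ onto one simple group such that $\phi_1(x)=\phi_2(y)$ for all $(x,y)\in H$. This simple group is nonabelian, because $B_{m_i}'$ is perfect. So $\phi_i$ kills $V_{m_i}$. Thus $m_1=m_2=m$, say, and the image of $H$ in $\mathfrak A_m\times\mathfrak A_m$ is the graph of an automorphism. Since $m>6$, the automorphism is induced by a bijection between the two sets of pairs. Take zeros $\al_1$ of $S_1$ and $\al_2$ of $S_2$ in corresponding pairs. The $H$-orbit of $(\al_1,\al_2)$ has at most $4m$ elements, so
\[ [\Q(\al_1,\al_2):\Q]\leq64m\leq64n. \]
By \eqref{E-ht} and (H), the numbers $\al_1,\al_2$ are multiplicatively dependent. Lemma \ref{L-1}(ii) then gives coprime nonzero integers $u,v$ with $\al_1^u=\pm\al_2^v$.

Choose integers $x,y$ with $xv+yu=1$, and put $\ga=\al_1^x\al_2^y$. Then $\al_1=\pm\ga^v$ and $\al_2=\pm\ga^u$. In particular the degree of $\ga$ lies between $n^{4/5}$ and $64n$. Comparing \eqref{E-ht} with the lower bound (H) for $\hgt(\ga)$, we find that $|u|,|v|\leq n^{1/5}$. On raising $\al_1^u=\pm\al_2^v$ to the $n$th power we see that, for some choice of signs, $\ga$ is a solution of
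\begin{equation}\label{E-id}
f(\pm z^v)^u=\pm f(\pm z^u)^v.
\end{equation}
The difference of the two sides is a rational function over $\Q$ of degree at most $2e|uv|\leq2n^{17/30}$. This is less than the degree of $\ga$, so \eqref{E-id} is an identity.

The zeros and poles of $f$ form a nonempty subset of $\mathbb C^\times$ that is closed under inversion and misses the unit circle. Let $R>1$ be their greatest modulus. From \eqref{E-id} we get $R^{1/|v|}=R^{1/|u|}$, so that $|u|=|v|=1$. As $S_1$ and $S_2$ have no common zero, it follows that $\al_2=-\al_1^{\pm1}$ and $S_2(z)=\pm S_1(-z)$. But then $S_1S_2$ is a square modulo $2$, contradicting Lemma \ref{L-2}(i). Hence $H=B_{m_1}'\times B_{m_2}'$.

Finally, for $r\geq2$ let $N\subseteq\prod_iB_{m_i}'$ be the commutator subgroup of $\Gal(S_1\cdots S_r)$. By what we have proved, it projects onto the product of any two factors. Fix $i$. For each $j\neq i$, the elements of $N$ with trivial $j$th coordinate form a subgroup $N_j$ that projects onto $B_{m_i}'$. The iterated commutator of the $N_j$ is trivial in every coordinate but the $i$th, and it still projects onto the perfect group $B_{m_i}'$. So $N$ is the whole product.
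\end{proof}

From now on $h$ is fixed and primitive, with $h^*\neq\pm h$. The trivial factors of $P_n$ then have bounded total degree. Indeed, the curve $y=f(z)$ has only finitely many points whose coordinates are roots of unity \cite{La}, and \eqref{E-Delta} bounds the multiplicities.

\begin{observation}
There are finitely many primes $p$, and a residue $c_p$ for each, such that $n$ is admissible exactly when $n\not\equiv c_p\pmod p$ for all of them. In particular, the admissible $n$ have positive density.
\end{observation}

\begin{proof}
Write $\Delta_n=nA+B$, with $A=hh^*$. Here $B\neq0$ and $B(0)=0\neq A(0)$, so $A$ and $B$ are linearly independent over $\Q$. They remain so modulo all but finitely many primes. At each of the other primes we have $A\not\equiv0$, and hence $B\equiv-c_pA$ for a unique $c_p$.
\end{proof}

\begin{cor}\label{C-ind}
For large admissible $n$, choose one zero from each pair $\{\al,\al^{-1}\}$ of nontrivial zeros of $P_n$. The chosen zeros are multiplicatively independent. In particular, if $e^{i\theta_1},\dots,e^{i\theta_N}$, with $0<\theta_j<\pi$, are the nontrivial zeros on the upper half of the unit circle, then $\pi,\theta_1,\dots,\theta_N$ are linearly independent over $\Q$.
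\end{cor}

\begin{proof}
Suppose that $\prod_j\al_j^{k_j}$ is a root of unity, and put $\beta_j=\al_j^{k_j}$. If $\al_i,\al_j$ are different chosen zeros of one factor, then Theorem \ref{T-2} supplies an automorphism that inverts these two and fixes all the other chosen zeros. Applying it and dividing, we see that $\beta_i\beta_j$ is a root of unity. With a third chosen zero $\al_l$ of the same factor, $\beta_i^2=(\beta_i\beta_j)(\beta_i\beta_l)/(\beta_j\beta_l)$ is a root of unity too. Hence $k_i=0$.
\end{proof}

\begin{rem}
Some condition on $n$ is necessary. If $h$ is a polynomial in $z^2$ and $n$ is even, then $-\al$ is a zero of $P_n$ whenever $\al$ is.
\end{rem}

We next take up the two classical cases of \eqref{E-P}.

\begin{cor}\label{C-uni}
Suppose that all the zeros of $h$ lie in $|z|<1$ and that its leading coefficient is prime. For large admissible $n$, the zeros of $P_n$ that are not roots of unity are the zeros of one irreducible polynomial $S$, of degree $2m$, and $\Gal(S)\supseteq B_m'$. If moreover $h$ is linear, then
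\[ \Gal(S)=\begin{cases}V_m\rtimes\mathfrak S_m&\text{if }(-1)^mS(1)S(-1)\text{ is a square},\\ B_m&\text{otherwise.}\end{cases} \]
\end{cor}

\begin{proof}
By \cite[Theorem 1]{LS}, all the zeros of $P_n$ lie on the unit circle, so no factor divides $h$. Exactly one irreducible factor has leading coefficient other than $\pm1$, and the rest are cyclotomic by Kronecker's theorem. Theorem \ref{T-2} now gives the first assertion.

Let $e=1$. Some inertia element $\sigma$ sends a zero $\al$ to a zero $\al'\neq\al^{\pm1}$. These two zeros have a common reduction $\ga$. It is not $0$ or $\infty$, where the reduced form has at most simple zeros. If $\ga=\ga^{-1}$ then $\ga$ has multiplicity at least $4$, which \eqref{E-Delta} forbids, as $\deg\Delta_n\leq2$. So $\ga\neq\ga^{-1}$. By \eqref{E-Delta} again, both are double zeros and there are no other multiple zeros. Thus $\sigma=(\al\ \al')(\al^{-1}\ \al'^{-1})$, and $\Gal(S)\supseteq V_m\rtimes\mathfrak S_m$. Equality holds exactly when $\prod_{j=1}^m(\al_j-\al_j^{-1})$ is rational. The square of this product is $(-1)^mS(1)S(-1)/S(0)^2$.
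\end{proof}

For example, $h=2z+1$ and $\eps=1$ give $P_n=2z^{n+1}+z^n+z+2$. Here $\Delta_n=2nz^2+(5n+3)z+2n$, so Corollary \ref{C-uni} applies to all large $n\equiv\pm2\pmod6$.

\begin{cor}\label{C-Salem}
Let $h$ be the minimal polynomial of a Pisot number, with $h^*\neq h$. For large admissible $n$, the Salem number $\tau$ that is a zero of $P_n$ has Galois group containing $B_m'$, where $2m=\deg\tau$. The only field strictly between $\Q$ and $\Q(\tau)$ is $\Q(\tau+\tau^{-1})$.
\end{cor}

\begin{proof}
By Salem \cite{Sa}, for large $n$ the monic polynomial $P_n$ has exactly one zero $\tau$ outside the closed unit disk. By Kronecker's theorem, the minimal polynomial of $\tau$ is its only noncyclotomic factor. This factor does not divide $h$, as $h$ and $h^*$ are coprime. So Theorem \ref{T-2} applies. In $B_m'$ the stabilizer of $\tau$ is transitive on the conjugates other than $\tau^{\pm1}$. Hence $\{\tau,\tau^{-1}\}$ is the only nontrivial block containing $\tau$, which gives the last assertion.
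\end{proof}

\begin{cor}\label{C-En}
For every large $n$, the Salem number of the Coxeter diagram $E_n$ has Galois group of index at most $4$ in the hyperoctahedral group.
\end{cor}

\begin{proof}
By \cite{GHM}, the Coxeter polynomial satisfies
\[ (z-1)E_n(z)=z^{n-2}(z^3-z-1)+(z^3+z^2-1). \]
(The case $n=10$ is Lehmer's polynomial.) The right side is $P_{n-2}$ for $h=z^3-z-1$ and $\eps=-1$. For every $k$, the two lowest coefficients of $\Delta_k$ are $-k$ and $-k-1$. So every exponent is admissible.
\end{proof}

\section{Applications to other polynomials}\label{S-4}

Theorem \ref{T-1} does not need a single large gap. Let $F\in\Z[x^{\pm1},y^{\pm1}]$, and let $a,b$ be coprime integers with $F(z^a,z^b)\neq0$. Write $P_{a,b}(z)$ for $F(z^a,z^b)$, multiplied by the power of $z$ that makes it a polynomial with nonzero constant term. Put
\[ F_{a,b}=ax\frac{\partial F}{\partial x}+by\frac{\partial F}{\partial y}. \]

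\begin{thm}\label{T-3}
Suppose that the leading and constant coefficients of $P_{a,b}$ are $\pm1$, and that $F$ and $F_{a,b}$ are coprime in $\overline\F_p[x^{\pm1},y^{\pm1}]$ for every prime $p$. Then every noncyclotomic reciprocal irreducible factor of $P_{a,b}$ of degree $2m\geq d_1$ has Galois group containing $B_m'$. Here $d_1$ depends only on $F$.
\end{thm}

\begin{proof}
Multiplying $F$ by a monomial does not change the ideal $(F,F_{a,b})$. So we may take $F$ to be a polynomial, of total degree $\delta$ say. By B\'ezout's theorem, the algebra $\overline\F_p[x^{\pm1},y^{\pm1}]/(F,F_{a,b})$ has dimension at most $\delta^2$. As $a$ and $b$ are coprime, the substitution $x=z^a$, $y=z^b$ maps it onto $\overline\F_p[z^{\pm1}]/(P_{a,b},P_{a,b}')$. A zero of multiplicity $\mu\geq2$ contributes at least $\mu/2$ to the dimension of the latter, and there are no zeros at $0$ or $\infty$. Hence $\rho(P_{a,b})\leq2\delta^2$. Also, $M(P_{a,b})$ is at most the sum of the absolute values of the coefficients of $F$. Now apply Theorem \ref{T-1}.
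\end{proof}

The coprimality condition is easily checked when $F=y+y^{-1}-g(x)$ and $g$ has at least three terms modulo every prime. Then $y^2-gy+1$ is irreducible over $\overline\F_p[x^{\pm1}]$, since a zero of it would be a unit, and so a monomial. If $F$ divides $F_{a,b}$ modulo $p$, then comparing coefficients of powers of $y$ gives
\begin{equation}\label{E-g}
axg'(x)\equiv bg(x)\pmod p.
\end{equation}
It therefore suffices to show that \eqref{E-g} forces $a\equiv b\equiv0$.

\subsection{The Lanneau--Thiffeault polynomials}
Take $g=x-1+x^{-1}$. The constant term of \eqref{E-g} gives $b\equiv0$, and the coefficient of $x$ then gives $a\equiv0$. So Theorem \ref{T-3} applies to
\[ z^{2a}-z^{a+b}-z^a-z^{a-b}+1 \]
for all coprime $a>b\geq1$. The largest zeros of these polynomials are small stretch factors of pseudo-Anosov maps \cite{Hi}.

\subsection{The figure-eight polynomials}
Take $g=x^2-x-2-x^{-1}+x^{-2}$. Then $F$ is the $A$-polynomial of the figure-eight knot \cite{CCGLS}, with $x$ the square of the meridian eigenvalue. The coefficients of $x^2$ and $x$ in \eqref{E-g} give $2a\equiv b\equiv a$, and so $a\equiv b\equiv0$. Thus Theorem \ref{T-3} applies for all coprime $a,b\geq1$ with $b\neq2a$.

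\end{document}
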